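\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\but{\setminus}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Wild links and transfinite Milnor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct links in the $3$-sphere that have the same Milnor invariants of every finite length,
but are distinguished by an invariant of length $\omega+1$. This solves Milnor's problem on
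transfinite lower central quotients for links in his sense, that is, with wild links allowed.

The invariant detects the irrationality of Cochran's power series. The PL case remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a {\it link} we mean a topological embedding of a finite ordered collection of oriented circles
in $S^3$. No regularity is assumed, and a link that cannot be made PL by a homeomorphism of $S^3$
is {\it wild}. An {\it $I$-equivalence} is a topological embedding of annuli in $S^3\times I$
which joins two links and meets $S^3\times\partial I$ only in them. Isotopies (paths of embeddings)
and concordances are special cases. The {\it lower central series} of a group $G$ is indexed by
the ordinals: $\gamma_1G=G$, $\gamma_{\kappa+1}G=[G,\gamma_\kappa G]$, and at a limit ordinal one
takes the intersection of the previous terms. We abbreviate $G/\gamma_\kappa G$ to $G/\gamma_\kappa$.

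In 1957 J. Milnor associated to every link, wild or not, the quotients of its group by the
$\gamma_k$, $k<\omega$, together with the meridians and longitudes in these quotients \cite{Mi}.
We call these data the {\it Milnor invariants of finite length}; they determine the
$\bar\mu$-invariants. For each $k$ they are preserved by sufficiently small perturbations of the
link \cite{Mi} and by $I$-equivalence \cite{Sta}, \cite{Ca}. Milnor went on to ask for a way of
extracting information from the {\it transfinite} quotients \cite[Problem (b)]{Mi}.

Stallings' theorem, which accounts for the invariance, does not extend to all ordinals, so one
first replaces $G$ by a homology localization. We use Bousfield's localization $EG$, which has the
same quotients of finite length as $G$.%
\footnote{For PL links one usually takes the Vogel--Levine localization, which is built from
finitely presented groups. The groups of wild links and of $I$-equivalences need not be finitely
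generated.}
Transfinite invariants of PL links were proposed by K. Orr \cite{Or} and J. Levine \cite{Le}, but
no nontrivial value of them has been found. J. C. Cha and Orr solved the analogue of Milnor's
problem for closed $3$-manifolds, by exhibiting manifolds which agree with a reference manifold at
every finite length but not at a transfinite one \cite{CO}; for related invariants of links in
$3$-manifolds see \cite{Ste}. For links in $S^3$, as far as we know, no transfinite invariant has
been shown to detect anything that the finite ones miss.

Our reference link $L^0$ consists of a trivial $2$-component link and two parallel meridians of its
first component.

\begin{maintheorem}\label{th1}
There exists a link $L=(K_1,K_2,K_3,K_4)$, PL except at two points of $K_1$, with the following
properties.

(a) $L$ is a uniform limit of PL links concordant to $L^0$. Hence $L$ and $L^0$ have the same
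Milnor invariants of every finite length.

(b) Let $G=\pi_1\big(S^3\but(K_1\cup K_2)\big)$. The loops $K_3$ and $K_4$ are conjugate in
$EG/\gamma_\omega$, but not in $EG/\gamma_{\omega+1}$.

Consequently $L$ is not $I$-equivalent, and in particular not isotopic, to $L^0$.
\end{maintheorem}

This settles the problem for the class of links that Milnor considered. It does not settle it for
PL links, which is the case that most later authors have in mind. Also, as in \cite{CO}, the
comparison is with a nontrivial reference object. We do not know whether a link all of whose
$\bar\mu$-invariants vanish can have a nontrivial transfinite invariant.

\begin{maintheorem}\label{th2}
There exist uncountably many links as in Theorem \ref{th1} that are pairwise non-$I$-equivalent
and are not $I$-equivalent to any PL link.
\end{maintheorem}

The main idea is taken from S. Melikhov's construction of a link that is not isotopic to any PL
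link \cite{Me1}. The derived invariants of T. Cochran \cite{Co} are the coefficients of a power
series, which for PL links is a rational function, essentially the $\eta$-function of Kojima and
Yamasaki \cite{KY}. Melikhov showed that the series makes sense for wild links, and that for them
it can be arbitrary. However, each of its coefficients is stable under small perturbations, so it
cannot distinguish a link as in (a) from $L^0$.

We take a string link with an irrational series and cancel it against its mirror image. Nothing is
left at any finite length, but the irrationality is still visible in the meridians.

\begin{maintheorem}\label{th3}
Let $T$ be a $2$-string link with linking number zero and with straight second string. Let $\pi$ be
its group, and let $\mu$, $\mu'$ be the meridians at the two ends of the first string. Then $\mu$
and $\mu'$ are conjugate in $E\pi/\gamma_\omega$. If they are conjugate in
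$E\pi/\gamma_{\omega+1}$, then the Cochran series of $T$ is rational.
\end{maintheorem}

Indeed, if $f$ is the series, then in a suitable group $\mu$ and $\mu'$ differ by the central
element $f\otimes1-1\otimes\bar f$ of $\Z[[x]]\otimes_{\Z[t^{\pm1}]}\Z[[x]]$, where $x=t-1$.
Tensors of this kind go back to A. Bousfield's proof that the pronilpotent completion of a free
group has uncountable $H_2$ \cite{Bo2}. The method of detecting them in the completed lamplighter
group, by comparing rational and irrational series, is due to S. Ivanov and R. Mikhailov
\cite{IM1}, \cite{IM2}. Conjugacy classes of curves that link a wild knot once, taken modulo
$[G',G'']$, also play a role in \cite{Me2}.

Theorems \ref{th3}, \ref{th1} and \ref{th2} are proved in \S\ref{invariants}, \S\ref{realization}
and \S\ref{rationality} respectively.

\section{Invariants}\label{invariants}

A homomorphism is {\it $2$-connected} if it is bijective on $H_1$ and surjective on $H_2$.
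A group $\Gamma$ is {\it local} if $\Hom(G',\Gamma)\to\Hom(G,\Gamma)$ is a bijection for every
$2$-connected $G\to G'$. We use the following results.

\begin{itemize}
\item A $2$-connected homomorphism induces isomorphisms of the quotients by $\gamma_k$ for all
finite $k$ \cite{Sta}. Hence nilpotent groups are local.
\item Every group $G$ has a functorial $2$-connected homomorphism to a local group $EG$, and $E$
turns $2$-connected homomorphisms into isomorphisms \cite{Bo1}.
\item If $F$ is a free group of finite rank, then $EF/\gamma_\omega$ is the completion
$\hat F=\varprojlim F/\gamma_k$, and $\gamma_\omega EF/\gamma_{\omega+1}EF\cong H_2(\hat F)$
\cite{Bo2}.
\end{itemize}

For a link $L=(K_1,K_2,K_3,K_4)$ let $G_L=\pi_1\big(S^3\but(K_1\cup K_2)\big)$. The components
$K_3$ and $K_4$ determine conjugacy classes in $G_L$, which are the images of their longitudes.
The {\it Milnor invariant of length $\kappa$} that we consider is the isomorphism class of the
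triple \[\big(EG_L/\gamma_\kappa,\ [K_3],\ [K_4]\big).\]
For finite $\kappa$ it is determined by the classical data.

\begin{theorem}\label{invariance}
For every ordinal $\kappa$ this is an invariant of $I$-equivalence.
\end{theorem}

\begin{proof}
Let $(\A_1,\dots,\A_4)$ be an $I$-equivalence between $L$ and $L'$, and let
$X=S^3\times I\but(\A_1\cup\A_2)$. By Alexander duality,
\[H_i(X,\,X\cap S^3\times0)\cong
\check H^{4-i}(S^3\times I,\ \A_1\cup\A_2\cup S^3\times1)=0\]
for all $i$, and similarly at the other end. So the homomorphisms
\begin{equation}\label{ends}
G_L\longrightarrow\pi_1(X)\longleftarrow G_{L'}
\end{equation}
are $2$-connected and become isomorphisms after applying $E$. The annuli $\A_3$ and $\A_4$ are free
homotopies in $X$ between the corresponding components of $L$ and $L'$.
\end{proof}

To compute the invariant we map $G_L$ to an explicit local group. Let $\Lambda=\Z[t^{\pm1}]$ and
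$x=t-1$, and regard $\Lambda$ as a subring of $A=\Z[[x]]$. The involution $t\mapsto t^{-1}$ extends
to a continuous involution $b\mapsto\bar b$ of $A$. The field $V=\Q((x))$ is a vector space over
$\Q(t)$, and a series is {\it rational} if it lies in $\Q(t)$.

Let $C=A\otimes_\Lambda A$, and let $N$ be the set $A\times C$ with the multiplication
\[(b,c)(b',c')=(b+b',\ c+c'+b\otimes\bar b').\]
This is a group, $C$ is central in it, and
\begin{equation}\label{commutator}
[(b,c),(b',c')]=b\otimes\bar b'-b'\otimes\bar b\in C,
\end{equation}
where $[g,h]=ghg^{-1}h^{-1}$. Since $tb\otimes\overline{tb'}=b\otimes\bar b'$, the formula
$t(b,c)t^{-1}=(tb,c)$ defines a semidirect product
\[\Gamma=N\rtimes\langle t\rangle.\]
It is a central extension of $A\rtimes\Z$ by $C$. We write $\hat b=(b,0)$, and for $f\in A$ we put
\[\zeta(f)=f\otimes1-1\otimes\bar f\in C.\]

\begin{lemma}\label{gamma}
(a) $\Gamma$ is local, and $\gamma_{\omega+1}\Gamma=1$. Thus every homomorphism $G\to\Gamma$ factors
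through $EG/\gamma_{\omega+1}$.

(b) If $c\in C$, every conjugate of $tc$ is of the form $\hat bt\hat b^{-1}c$ with $b\in A$. The
$A$-coordinate of this element is $-xb$. In particular, $tc$ is conjugate to $t$ only if $c=0$.

(c) Let $f\in A$ be irrational and let $V_0\subset V$ be a $\Q(t)$-subspace. If the image of
$\zeta(f)$ in $V\otimes_{\Q(t)}V$ lies in $V_0\otimes V$, then $1,f\in V_0$. In particular,
$\zeta(f)\ne0$.
\end{lemma}

\begin{proof}[Proof. (a)]
The group $\Gamma/C$ is the inverse limit of the nilpotent groups $(A/x^kA)\rtimes\Z$. So it is
local, and $\gamma_\omega\Gamma\subset C$. Since $C$ is central, $\gamma_{\omega+1}\Gamma=1$.

Let $G\to G'$ be $2$-connected and let $\rho\colon G\to\Gamma$ be a homomorphism. Its composition
with $\Gamma\to\Gamma/C$ has a unique extension over $G'$. The obstruction to lifting this
extension to $\Gamma$ lies in $H^2(G';C)$ and restricts to zero on $G$. By the universal
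coefficient formula, $H^2(G';C)\to H^2(G;C)$ is injective and $H^1(G';C)\to H^1(G;C)$ is bijective.
The first fact shows that a lift exists, and the second that exactly one lift extends $\rho$.
\end{proof}

\begin{proof}[(b)]
Every element of $\Gamma$ is of the form $\hat b\,c't^k$, and $c't^k$ commutes with $tc$. We have
$\hat bt\hat b^{-1}=(b,0)(tb,0)^{-1}t$, whose $A$-coordinate is $b-tb$. It vanishes only if $b=0$.
\end{proof}

\begin{proof}[(c)]
The series $1$ and $\bar f$ are linearly independent over $\Q(t)$. So there are linear functionals
on $V$ that take the pair $(1,\bar f)$ to $(1,0)$ and to $(0,-1)$. Applying them to the second
tensor factor, we get $f\in V_0$ and $1\in V_0$.
\end{proof}

Next we recall Cochran's derivation, in algebraic form. Let $G$ be a group with $H_1(G)\cong\Z^2$
and let $\eps\colon G\to\Z$ be an epimorphism. Then $M=H_1(\ker\eps)$ is a $\Lambda$-module, with
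$t$ acting by conjugation. Since $H_1(G)\cong M/xM\oplus\Z$, we have $M/xM\cong\Z$. Pick an
$a\in M$ that generates $M/xM$. Given an $m=m_0\in M$, we can write successively
\[m_i=n_ia+xm_{i+1},\qquad n_i\in\Z,\quad m_{i+1}\in M,\]
and we put $h_m=\sum_i n_ix^i$.%
\footnote{Geometrically, $m_{i+1}$ is the intersection of a null-homology of $m_i-n_ia$ with a
surface dual to $\eps$. For a wild link this is one of the $h$-Seifert surfaces of \cite{Me1}.}
Since $\bigcap_kx^kA=0$, every $\Lambda$-homomorphism $\varphi\colon M\to A$ satisfies
\begin{equation}\label{derivation}
\varphi(m)=h_m\,\varphi(a).
\end{equation}
Every homomorphism $G\to\Gamma$ whose composition with $\Gamma\to\Z$ is $\eps$ induces such a
$\varphi$.

Now let $B=D^2\times I$, and fix distinct interior points $p,q$ of $D^2$. By a {\it string link} we
mean a pair $T=(T_1,T_2)$ of disjoint arcs in $B$ such that $T_2=\{q\}\times I$, and $T_1$ joins
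$(p,1)$ to $(p,0)$, is vertical near its endpoints and meets $\partial B$ only in them. The arc
$T_1$ may be wild. Let $\pi=\pi_1(B\but T)$, based at a vertical segment in $\partial D^2\times I$.

Choose standard generators of $\pi_1(D^2\but\{p,q\})$, encircling $p$ and $q$, whose product is
$\partial D^2$. Let $\mu,a\in\pi$ be their copies in the top disk and $\mu',a'\in\pi$ their copies
in the bottom disk. Let $\lambda\in\pi$ be the longitude which runs from the top to the bottom
parallel to $T_2$. Then
\begin{equation}\label{boundary}
\mu a=\mu'a'\quad\text{and}\quad a'=\lambda^{-1}a\lambda,\qquad\text{whence}\qquad
\mu'=\mu\,[a,\lambda^{-1}].
\end{equation}

By Alexander duality $H_i(B\but T)$ is the reduced \v Cech cohomology group
$\check H^{2-i}(T\cup\partial B)$ for $i>0$. So $H_2(B\but T)=0$, and $H_1(B\but T)$ is free
abelian with basis $\mu,a$. Thus the free group $F=\langle\mu,a\rangle$ maps to $\pi$ by a
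$2$-connected homomorphism. By Lemma \ref{gamma}(a) there is a unique
\[\rho\colon\pi\to\Gamma\qquad\text{with}\qquad\rho(\mu)=t,\quad\rho(a)=(1,0).\]
Its composition $\eps$ with $\Gamma\to\Z$ is the linking number with $T_1$. We assume from now on
that $T$ has linking number zero, that is, $\eps(\lambda)=0$. The {\it Cochran series} $f_T\in A$
is the $A$-coordinate of $\rho(\lambda)$. By \eqref{derivation}, $f_T=h_\lambda$.

\begin{proof}[Proof of Theorem \ref{th3}]
From \eqref{boundary} and \eqref{commutator} we get
\begin{equation}\label{formula}
\rho(\mu)=t,\qquad\rho(\mu')=t\,\zeta(f_T).
\end{equation}
If $f_T$ is irrational, these two elements are not conjugate, by Lemma \ref{gamma}(b,c). By Lemma
\ref{gamma}(a), $\mu$ and $\mu'$ are then not conjugate in $E\pi/\gamma_{\omega+1}$.

It remains to show that $\mu$ and $\mu'$ are conjugate in
$E\pi/\gamma_\omega\cong EF/\gamma_\omega=\hat F$. Fix a finite $k\ge2$. Since
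$\pi/\gamma_k\cong F/\gamma_k$, the loop $\mu'$ is homotopic to the product of some $w\in F$ and
finitely many $k$-fold commutators. The homotopy has compact image, so it misses every string link
$T^*$ that is close enough to $T$ and has the same ends. Take $T^*$ to be PL, and let $\pi^*$ be
its group. In $\pi^*$ the meridian $\mu'$ is conjugate to $\mu$, and
$\pi^*/\gamma_k\cong F/\gamma_k$. Therefore $w$, which represents $\mu'$, is conjugate to $\mu$ in
$F/\gamma_k$.

So for each $k$ there is a $c_k\in F/\gamma_k$ with $\mu'=c_k\mu c_k^{-1}$, and we may assume that
$\eps(c_k)=0$. In a free Lie ring the centralizer of a generator consists of its multiples. Hence
the centralizer of $\mu$ in $F/\gamma_{k+1}$ is generated by $\mu$ and $\gamma_k/\gamma_{k+1}$, and
the image of $c_{k+1}$ in $F/\gamma_k$ does not depend on the choice of $c_{k+1}$. These images are
therefore compatible, and they define an element of $\hat F$ that conjugates $\mu$ to $\mu'$.
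\end{proof}

\section{Realization}\label{realization}

The following is a string link counterpart of Melikhov's realization of arbitrary Cochran series
\cite[\S3]{Me1}. We describe it by a Seifert surface, which makes the computation short.

\begin{example}\label{bands}
Let $n_1,n_2,\dots$ be integers. Join $p$ to $\partial D^2$ by a segment $J$ that misses $q$ and
the loop $a$. Along the edge $\{p\}\times I$ of the rectangle $J\times I$ attach an infinite
sequence of pairs of interleaved bands, disjoint from $T_2$ and converging to the point
$o=(p,\frac12)$ from above. Let $S$ be the resulting compactum. Away from $o$ it is an oriented PL
surface, and the $j$th pair of bands carries closed curves $\alpha_j$, $\beta_j$ that cross once.

Write $\delta^\pm$ for the two pushoffs of a curve $\delta\subset S$. By twisting and clasping the
bands we arrange that
\begin{gather*}
\lk(\alpha_j^+,\beta_j)=1,\qquad\lk(\alpha_j^-,\beta_j)=0,\qquad\lk(\beta_j^+,\beta_j)=n_j,\\
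\lk(\alpha_{j+1},\beta_j)=1,\qquad\lk(\alpha_1,T_2)=1,
\end{gather*}
and that all remaining linking and self-linking numbers of the $\alpha_j$, $\beta_j$ and $T_2$
vanish. (Here $T_2$ is closed up in $\partial B$.) Only consecutive pairs of bands are clasped, so
the pairs can still be made to converge to $o$. The edge $\{p\}\times I$ has now become an arc
$T_1$, which is PL except at $o$. Let $T=(T_1,T_2)$.

Let $Y=B\but(S\cup T_2)$. By Alexander duality $H_1(Y)\cong\check H^1(S\cup T_2\cup\partial B)$.
This is a free abelian group with basis $a,\alpha_j^*,\beta_j^*$ ($j\ge1$), and the coordinates of
a cycle are its linking numbers with $T_2,\alpha_j,\beta_j$. Writing $\beta_0^*=a$, we have in
$H_1(Y)$
\begin{gather*}
\lambda=\alpha_1^*,\qquad\alpha_j^-=\beta_{j-1}^*,\qquad\alpha_j^+=\beta_{j-1}^*+\beta_j^*,\\
\beta_j^+=n_j\beta_j^*+\alpha_{j+1}^*,\qquad\beta_j^-=\beta_j^++\alpha_j^*.
\end{gather*}
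The homomorphism $\eps$ counts intersections with $S$. So $\eps(\lambda)=0$, and $Y$ lifts to the
infinite cyclic cover, which gives a homomorphism $H_1(Y)\to M=H_1(\ker\eps)$. With the appropriate
choice of the positive side of $S$, we have $\delta^+=t\delta^-$ in $M$ for
$\delta=\alpha_j,\beta_j$. These relations read
\[\beta_j^*=x\beta_{j-1}^*,\qquad\alpha_j^*=\bar x\,(n_j\beta_j^*+\alpha_{j+1}^*).\]
Hence $\beta_j^*=x^ja$, and for every $k$
\[\lambda=\sum_{j=1}^kn_j(x\bar x)^j\,a+\bar x^k\alpha_{k+1}^*.\]
\end{example}

Applying the homomorphism $M\to A$ induced by $\rho$, and noting that $x\bar x=2-t-t^{-1}$, we
obtain

\begin{theorem}\label{surjectivity}
For any integers $n_1,n_2,\dots$ there is a string link $T$ with linking number zero, PL except at
one point of $T_1$, such that $f_T=\sum_{j\ge1}n_j(2-t-t^{-1})^j$.
\end{theorem}

Different sequences give different series, so all but countably many of these series are
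irrational.

Given a string link $T$, regard $S^3$ as the double of $B$. Let $K_1$ and $K_2$ be the doubles of
$T_1$ and $T_2$. Let $K_3$ and $K_4$ be small circles in $\partial B$ around the two endpoints of
$T_1$, oriented so that they represent the conjugacy classes of $\mu$ and $\mu'$. We put
\[L(T)=(K_1,K_2,K_3,K_4).\]
If $T_1$ is vertical, this is $L^0$. The folding map $S^3\to B$ induces a retraction
$G_{L(T)}\to\pi$. Composing it with $\rho$, we get a homomorphism
\begin{equation}\label{fold}
\rho\colon G_{L(T)}\to\Gamma,\qquad[K_3]\mapsto[t],\quad[K_4]\mapsto[t\,\zeta(f_T)].
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $L=L(T)$, where $T$ is as in Example \ref{bands} and $f_T$ is irrational.

(a) Let $T^{(j)}$ be obtained by keeping only the first $j$ pairs of bands. The PL links
$L(T^{(j)})$ converge uniformly to $L$. The double of $T^{(j)}$ is slice, since it bounds
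$T^{(j)}\times I$ in the $4$-ball $B\times I$. The third and fourth components of $L(T^{(j)})$ are
small meridians of its first component, and as this component is PL, one can be slid along it until
it is next to the other. So $L(T^{(j)})$ is obtained from a slice link by adding two parallel
meridians of the first component. Carrying these meridians along a concordance to the trivial link,
we get a concordance from $L(T^{(j)})$ to $L^0$. The assertion about invariants of finite length
follows from their stability and concordance invariance, recalled in \S\ref{intro}.

(b) By Theorem \ref{th3}, $K_3$ and $K_4$ are conjugate in $E\pi/\gamma_\omega$, and therefore in
$EG_L/\gamma_\omega$. By Theorem \ref{th3} again, they are not conjugate in
$E\pi/\gamma_{\omega+1}$, which is a retract of $EG_L/\gamma_{\omega+1}$.

The last two components of $L^0$ are conjugate already in $G_{L^0}$. So by Theorem
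\ref{invariance}, $L$ is not $I$-equivalent to $L^0$.
\end{proof}

\begin{corollary}
There exist two links that are not $I$-equivalent, but are the uniform limits of two sequences of
PL links whose $j$th terms are ambient isotopic for each $j$.
\end{corollary}

\begin{proof}
Let $L'(T)$ be obtained from $L(T)$ by replacing $K_4$ with a parallel copy of $K_3$. Then
$L(T^{(j)})$ is ambient isotopic to $L'(T^{(j)})$. If $f_T$ is irrational, $L(T)$ and $L'(T)$ have
different invariants of length $\omega+1$.
\end{proof}

Thus no ambient isotopy invariant that is stable under small perturbations can distinguish $L(T)$
from $L'(T)$. Both links are obtained from the double of $T$ by taking connected sums with two Hopf
links. So the connected sum of links depends, even up to $I$-equivalence, on the choice of a tame
point of a wild component.

\section{Rationality}\label{rationality}

We now show that a single link can be $I$-equivalent to $L(T)$ only for countably many series
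$f_T$, and a PL link only for rational ones.

\begin{lemma}\label{field}
Let $M$ be a countable $\Lambda$-module, and let $a\in M$ generate the group $M/xM$. There is a
countable field $\E$ with $\Q(t)\subset\E\subset V$ such that $\varphi(M)\subset\E\,\varphi(a)$ for
every $\Lambda$-homomorphism $\varphi\colon M\to A$. If $M$ is finitely generated, one can take
$\E=\Q(t)$.
\end{lemma}

\begin{proof}
By \eqref{derivation}, we can take the field generated by $t$ and the series $h_m$, $m\in M$.
Suppose that $M$ is finitely generated. The module $M/\Lambda a$ equals its own multiple by $x$, so
by Nakayama's lemma it is annihilated by some $r\in1+x\Lambda$. Then
$r\varphi(M)\subset\Lambda\varphi(a)$.
\end{proof}

\begin{theorem}\label{countable}
For every $4$-component link $L'$ there is a countable subfield $\E\subset V$ that contains $f_T$
whenever $L(T)$ is $I$-equivalent to $L'$. If $L'$ is PL, one can take $\E=\Q(t)$.
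\end{theorem}

\begin{proof}
Let $L'=(K'_1,K'_2,K'_3,K'_4)$ and $G'=G_{L'}$. Let $\eps\colon G'\to\Z$ be the linking number with
$K_1'$, and let $M=H_1(\ker\eps)$. Since $G'$ is the fundamental group of a manifold, $M$ is
countable. If $L'$ is PL, then $G'$ is finitely generated, and so is the $\Lambda$-module $M$. Pick
an $a\in M$ that generates $M/xM$, and let $\E$ be given by Lemma \ref{field}.

Suppose that $L(T)$ is $I$-equivalent to $L'$. We may assume that $f=f_T$ is irrational. Since
$\Gamma$ is local, the homomorphism \eqref{fold} extends over the group $\pi_1(X)$ in \eqref{ends}.
The extension restricts to a homomorphism $\rho'\colon G'\to\Gamma$. The class in $H^1(X)$ dual to
the annulus $\A_1$ restricts at each end to the linking number with the first component. Therefore
the composition of $\rho'$ with $\Gamma\to\Z$ is $\eps$.

Let $k_3,k_4\in G'$ represent $K_3'$ and $K_4'$. After conjugating $\rho'$ we have $\rho'(k_3)=t$,
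and by Lemma \ref{gamma}(b)
\begin{equation}\label{k4}
\rho'(k_4)=\hat bt\hat b^{-1}\,\zeta(f)\qquad\text{for some }b\in A.
\end{equation}
Let $\varphi\colon M\to A$ be induced by $\rho'$, and let $A_0=\varphi(M)$. Let $C_0\subset C$ be
the subgroup generated by the tensors $u\otimes\bar v$ with $u,v\in A_0$. The elements $(u,c)t^k$
with $u\in A_0$, $c\in C_0$, $k\in\Z$ form a subgroup $\Gamma_0\subset\Gamma$, and
$\rho'(G')\subset\Gamma_0C$. As $C$ is central,
\[\rho'([G',G'])\subset[\Gamma_0,\Gamma_0].\]

The loops $K_3$ and $K_4$ of $L(T)$ are homologous in the complement of $K_1\cup K_2$. Since the
maps \eqref{ends} are bijective on $H_1$, we get $k_4k_3^{-1}\in[G',G']$. Thus
$\rho'(k_4)\in[\Gamma_0,\Gamma_0]\,t\subset\Gamma_0$. The commutator subgroup of $A_0\rtimes\Z$ is
$xA_0$, so the $A$-coordinate of $\rho'(k_4)$ lies in $xA_0$. By \eqref{k4} this coordinate is
$-xb$. Hence $b\in A_0$, and so $\hat bt\hat b^{-1}\in\Gamma_0$. Now \eqref{k4} gives
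\[\zeta(f)\in\Gamma_0\cap C=C_0.\]

We have $A_0\subset\E\,\varphi(a)$. So Lemma \ref{gamma}(c) applies with $V_0=\E\,\varphi(a)$ and
shows that both $1$ and $f$ lie in $\E\,\varphi(a)$. Their ratio $f$ therefore lies in $\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Theorem \ref{surjectivity}, the string links of Example \ref{bands} realize uncountably many
irrational series. The corresponding links $L(T)$ are as in Theorem \ref{th1}. By Theorem
\ref{countable}, none of them is $I$-equivalent to a PL link, and each $I$-equivalence class
accounts for only countably many of the series.
\end{proof}

\begin{example}
For an explicit link take $n_j=j!$ in Example \ref{bands}, and write $y=2-t-t^{-1}$. The series
$f_T=\sum_jj!\,y^j$ is invariant under $t\mapsto t^{-1}$. If it were rational in $t$, it would
therefore be rational in $y$, and so would converge for small $y$. Hence $f_T$ is irrational.
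The link $L(T)$ has the same Milnor invariants of finite length as $L^0$, differs from $L^0$ at
length $\omega+1$, and is not $I$-equivalent to any PL link.
\end{example}

\begin{remark}
By Theorem \ref{th3}, in $EF/\gamma_{\omega+1}$ we have $\mu'=g\mu g^{-1}z$ for some $g$ and some
central $z\in\gamma_\omega EF/\gamma_{\omega+1}EF\cong H_2(\hat F)$. Since
$\gamma_\omega\Gamma\subset C$, formula \eqref{formula} and Lemma \ref{gamma}(b) show that
$\rho(z)=\zeta(f_T)$. The map $\zeta$ is additive and is nonzero on irrational series. So Theorem
\ref{surjectivity} realizes uncountably many of Bousfield's classes in $H_2(\hat F)$ by string
links with a single wild point.
\end{remark}

\end{document}
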